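# The orbifold snake graph formula from the Ptolemy relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaian and Kelley expressed every cluster variable of a generalized cluster algebra from an unpunctured orbifold, with principal coefficients, as a sum over perfect matchings of a snake graph. We give a short proof from the definitions. We attach a plane vector to each marked point of a universal cover. The determinant of the vectors at the ends of a lifted arc equals both the cluster variable and the matching sum, up to monomials in the coefficients. Comparing lowest exponents removes the monomials.

## 1. Introduction

**Previous results.** The snake graph formula for surfaces is due to Musiker and Schiffler [MS] and to Musiker, Schiffler and Williams [MSW]. Banaian and Kelley [BK, Theorem 1.1] extended it to the generalized cluster algebras that Chekhov and Shapiro [CS] associate with unpunctured orbifolds.

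The proof in [BK, §§5–10] transports the known formula for polygons along an algebra homomorphism. The homomorphism is built separately for each arc, using the presentation of acyclic cluster algebras. It is then evaluated by induction on crossing numbers, using quadrilateral and bigon lemmas and shear coordinates of laminations.

Banaian, Kang, Kelley, Kantarcı Oğuz and Yıldırım [BKKOY] recently extended the formula to punctured orbifolds. Their argument goes through a comparison with the graphs of [BK] and uses skein relations for posets. For surfaces, Pilaud, Reading and Schroll [PRS] gave a simpler proof of a poset form of the formula. It relies on the laminated lambda lengths of Fomin and Thurston [FT].

**What is new.** We give a new proof of the full theorem of [BK], covering principal coefficients, standard and pending arcs, and orbifold points of every order $p\ge2$. The main point is that one family of $2\times2$ determinants encodes all seeds at once, including their coefficients. This is checked by one computation for each of the two kinds of flip (Lemma 2).

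The proof assumes no expansion formula, not even for polygons. It uses no quadrilateral or bigon lemma, algebra homomorphism, lamination, skein relation or hyperbolic geometry. It also uses no structural theorem on cluster algebras, such as the Laurent phenomenon. We quote only the basic facts on triangulations needed to state the theorem. The constants $2\cos(\pi/p)$ may be replaced by arbitrary nonnegative numbers or by indeterminates.

**Sources of ideas.** Lambda lengths as determinants go back to Penner [Pe] and Fock–Goncharov [FG]. Obtaining coefficients by rescaling lambda lengths is an idea of [FT]. Covers are used in [MSW, CS, BK, PRS], and Chebyshev polynomials in [CS, BK]. Lemma 1 is a variant of frieze gluing [HJ, CJ]. Lemmas 3 and 4 are known for polygons and snake graphs [Pr, MS], and the normalization in §5 is standard [FZ, N]. We prove all of these here.

## 2. Definitions and statement

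### 2.1. Triangulations

An *unpunctured orbifold* $\mathcal O=(S,M,Q)$ consists of a compact connected oriented surface $S$ with boundary, a finite set $M\subset\partial S$ meeting every boundary component, and a finite set $Q$ of interior orbifold points.

An (ordinary) *arc* is a simple curve in $S\setminus Q$ with endpoints in $M$, not contractible onto the boundary, taken up to isotopy in $S\setminus Q$. It is *pending* if it bounds a monogon containing exactly one point of $Q$, and *standard* otherwise. We assume that $\mathcal O$ has at least one arc. A *triangulation* is a maximal set of noncrossing arcs.

We use the following standard facts ([FeST, §4]; see also [LM, §3]). Every arc lies in a triangulation. A triangulation cuts $S$ into triangles, each with three distinct sides, and one monogon around each point of $Q$. Any two triangulations are connected by flips.

List the sides of each triangle counterclockwise. The flip of an arc $k$ to $k'$ changes the triangles as follows:

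$$
\begin{aligned}
k\text{ standard:}&\quad (k,a,b),\ (k,c,d)\ \longmapsto\ (k',b,c),\ (k',d,a);\\
k\text{ pending:}&\quad (k,a,b)\ \longmapsto\ (k',b,a).
\end{aligned}
$$

In the second case, $k$ and $k'$ are the two loops around the orbifold point in the bigon with sides $a,b$. We call $a,c$ the *successors* of $k$ and $b,d$ its *predecessors*, counted with multiplicity. No side is both, since each displayed triangle has distinct sides.

### 2.2. Seeds

Fix a triangulation $T$. Take indeterminates $x_\tau,y_\tau$ for $\tau\in T$. Give each boundary segment $\beta$ a weight $x_\beta$, either $1$ or an indeterminate. For $q\in Q$, let $z_q$ be a nonnegative real number or an indeterminate. The setting of [BK] is $z_q=2\cos(\pi/p)$ for $q$ of order $p$.

Let $\mathbb P$ be the group of monomials in the $y_\tau$. We allow rational exponents so that square roots exist. Let $\oplus$ take the minimum of exponents in each variable. Let $K$ be the fraction field of the group ring of $\mathbb P$ over $\mathbb R[x,z]$.

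A *seed* $(U,X,Y)$ consists of a triangulation $U$ and elements $X_\tau\in K$, $Y_\tau\in\mathbb P$ for $\tau\in U$. It is obtained from the initial seed $(T,x,y)$ by flips, according to the following rules. Put $X_\beta=x_\beta$ on boundary segments. To flip $k$, set $h=1\oplus Y_k$, and let $\delta=1$ if $k$ is standard and $\delta=2$ if $k$ is pending. Then

$$
h^\delta X_kX_{k'}=
\begin{cases}
Y_kX_aX_c+X_bX_d, & k\text{ standard},\\
Y_k^2X_a^2+z_qY_kX_aX_b+X_b^2, & k\text{ pending around }q,
\end{cases}
\tag{1}
$$

and the other $X_j$ are unchanged. The coefficients change by

$$
Y_{k'}=Y_k^{-1},\qquad Y_j\longmapsto Y_j\,h^{\delta n_j^+}(Y_k/h)^{\delta n_j^-},
\tag{2}
$$

where $j\neq k$ occurs $n_j^+$ times as a successor of $k$ and $n_j^-$ times as a predecessor.

These are the generalized mutations with principal coefficients [CS; N, §2.1], written out for the exchange polynomials $1+u$ and $1+z_qu+u^2$. The exchange matrix entry $b_{ij}$ counts the triangles in which $i$ follows $j$, minus those in which $j$ follows $i$. Thus $n_j^\pm=\max(\pm b_{jk},0)$. Matrix mutation negates row and column $k$ and adds $\delta$ to $b_{ij}=-b_{ji}$ for each successor $i$ and predecessor $j$. This is exactly the effect of the flip.

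The cluster variable $x_\gamma$ is $X_\gamma$ in a seed containing $\gamma$. The proof will show that the choice of seed does not matter. Since (1) involves no subtraction, every $X_\gamma$ is nonzero.

### 2.3. The cover

Lift a triangulation to the universal cover of $S\setminus Q$, and let $V$ be the set of lifts of marked points. The cover is cut into *faces*. Triangles lift to triangles. The monogon of a pending arc $\rho$ lifts to *$\infty$-gons*, with counterclockwise vertices $p_i$ $(i\in\mathbb Z)$, whose sides $p_ip_{i+1}$ are all lifts of $\rho$.

The cover is simply connected, so the faces are glued in the pattern of a tree. We can therefore inscribe the faces of $T$ in a circle, preserving orientation, by placing each face beyond the side along which it is attached. This puts $V$ on the circle. A flip only redraws diagonals inside the lifts of a quadrilateral or bigon, so the same placement of $V$ serves for every triangulation. The endpoint pairs of the lifts of an arc depend only on its isotopy class.

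A *chord* of a seed is a pair of distinct vertices of one face. A chord $e$ lifting an arc or boundary segment $\tau$ has *weight* $X(e)=X_\tau$. In an $\infty$-gon over the pending arc $\rho$ around $q$, put

$$
X(p_ip_j)=[j-i]\,X_\rho\quad(i<j),
$$

where

$$
[0]=0,\qquad [1]=1,\qquad [n+1]+[n-1]=z_q[n].
$$

For the initial seed we write $x(e)$ in place of $X(e)$.

### 2.4. Snake graphs

Let $\gamma\notin T$ be an arc, drawn to cross $T$ minimally, and let it cross $\tau_1,\dots,\tau_N$ in this order. A lift of $\gamma$ starts at some $s\in V$, crosses lifts $\sigma_1,\dots,\sigma_N$ of these arcs, and visits faces $F_0,\dots,F_N$.

By minimality, a piece of $\gamma$ in a triangle joins two different sides, or joins a vertex to the opposite side. A piece in a monogon is simple, so it cuts the monogon in two. It must separate the orbifold point from the base point, since otherwise the part without the orbifold point would be a removable bigon or half-bigon. Its lift therefore cuts off one corner of an $\infty$-gon.

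Hence $\Delta_0=F_0$ and $\Delta_N=F_N$ are triangles. For $0<j<N$, the chords $\sigma_j,\sigma_{j+1}$ are adjacent sides of $F_j$ and span a triangle $\Delta_j$. If $F_j$ is an $\infty$-gon, then $\Delta_j$ has weights $x_\rho,x_\rho,z_qx_\rho$.

Let $t_j$ be the vertex of $\Delta_j$ opposite $\sigma_j$, so that the lift ends at $t_N$. The lift does not backtrack in the tree of faces, so $\sigma_j$ separates $s$ from $t_j$.

The *tile* $G_j$ is a copy of the quadrilateral $\Delta_{j-1}\cup\Delta_j$, drawn as a square without its diagonal $\sigma_j$. The *snake graph* $G=G_{T,\gamma}$ is obtained by drawing the tiles with alternating orientations and gluing $G_j$ to $G_{j+1}$ along their copies of the third side of $\Delta_j$. Because the orientations alternate, each gluing identifies copies of the same vertices. Each edge of $G$ is a copy of a chord $e$ and has weight $x(e)$.

This is the graph of [BK]. For an ordinary arc, their hexagonal tile has an edge of weight zero. Deleting it leaves two square tiles glued along an edge of weight $z_qx_\rho$ [BK, §4.1].

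Call a side of $G_j$ *positive* in $G_j$ if it follows $\sigma_j$ counterclockwise in its triangle in the cover, and *negative* otherwise. The *minimal matching* $P_-$ is the perfect matching by boundary edges of $G$ that contains no positive side of $G_1$.

For a perfect matching $P$, let $J(P)$ be the set of $j$ such that a cycle of the symmetric difference $P\ominus P_-$ encloses $G_j$. Set

$$
x(P)=\prod_{e\in P}x(e),\qquad y(P)=\prod_{j\in J(P)}y_{\tau_j},\qquad \operatorname{cross}(T,\gamma)=\prod_{j=1}^N x_{\tau_j}.
$$

If $\gamma\in T$, the snake graph is a single edge of weight $x_\gamma$.

> **Theorem.** For every ordinary arc $\gamma$ on an unpunctured orbifold,
> $$x_\gamma=\frac1{\operatorname{cross}(T,\gamma)}\sum_P x(P)\,y(P),$$
> where $P$ runs over the perfect matchings of $G_{T,\gamma}$.

## 3. One Ptolemy function realizes every seed

A *Ptolemy function* is a symmetric function $\Lambda:V\times V\to K$ such that $\Lambda(uu)=0$ and

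$$
\Lambda(u_1u_3)\Lambda(u_2u_4)=\Lambda(u_1u_2)\Lambda(u_3u_4)+\Lambda(u_2u_3)\Lambda(u_1u_4)
\tag{3}
$$

whenever $u_1,u_2,u_3,u_4$ are in cyclic order. The relation holds trivially if two cyclically consecutive points coincide.

**Definition.** A Ptolemy function $\Lambda$ *realizes* a seed $(U,X,Y)$ if there are monomials $m(e)\in\mathbb P$, one for each chord, satisfying the following conditions.

* **(R1)** $\Lambda(e)=m(e)X(e)$ for every chord $e$.
* **(R2)** In each face $F$ there are monomials $\mu_u=\mu_u^F$, attached to its vertices, such that $m(uw)=\mu_u\mu_w$.
* **(R3)** If a lift $e$ of $\tau\in U$ lies between the faces $F$ and $F'$, then $r_F(e)\,r_{F'}(e)=Y_\tau$.

Here, for a side $e$ running counterclockwise around $F$ from $u$ to $w$, its *ratio* in $F$ is

$$
r_F(e)=\frac{\mu_w}{\mu_u}=\frac{m(wo)}{m(ou)}\qquad\text{for any third vertex }o\text{ of }F.
\tag{4}
$$

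For a triangle, (R2) is automatic: take $\mu_u^2=m(uw)m(uo)/m(wo)$. The ratio of a side is then the monomial of its successor divided by that of its predecessor.

**Lemma 1.** *Some Ptolemy function realizes the initial seed.*

*Proof.* First choose the monomials, working outward in the tree of faces. In the first face take all $\mu_u=1$. Suppose a new face $F'$ is attached to $F$ along a lift of $\tau$ that runs counterclockwise around $F$ from $u$ to $w$. Put

$$
\mu^{F'}_u=y_\tau^{1/2}\mu^F_u,\qquad \mu^{F'}_w=y_\tau^{-1/2}\mu^F_w,
$$

and put $1$ at the other vertices of $F'$. Both faces give the same $m(uw)$, and (R2) and (R3) hold.

Now cut the circle at a point outside $V$ to obtain a counterclockwise linear order on $V$. Any vectors $v_u\in K^2$ $(u\in V)$ define a Ptolemy function by

$$
\Lambda(uw)=\det(v_u,v_w)\qquad(u\le w).
$$

Indeed, (3) is then the Plücker relation, and it is invariant under cyclic shifts. It remains to choose the vectors so that (R1) holds.

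Consider a single face. It suffices to obtain the determinants $x(uw)$, since we can then multiply each $v_u$ by $\mu_u$. For a triangle $u<w<o$, take

$$
v_u=(1,0),\qquad v_w=(0,\,x(uw)),\qquad v_o=\bigl(-x(wo)/x(uw),\ x(uo)\bigr).
$$

For an $\infty$-gon, attach vectors $v_i$ to the $p_i$ by

$$
v_0=(1,0),\qquad v_1=(0,x_\rho),\qquad v_{i+1}+v_{i-1}=z_qv_i\quad(i\in\mathbb Z).
$$

The recurrence gives $\det(v_i,v_{i+1})=x_\rho$, and then $\det(v_i,v_j)=[j-i]x_\rho$ for $i<j$. The linear order on the $p_i$ is either the order of their indices or is obtained by moving a final segment to the front. In the second case, negate the vectors in that segment.

Finally, assemble the faces outward along the tree. A new face shares just two vertices with the earlier ones. The old and new pairs of vectors at these vertices have the same nonzero determinant, so an element of $SL_2(K)$ takes the new pair to the old pair. Apply it to all vectors of the new face. ∎

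**Lemma 2.** *If $\Lambda$ realizes a seed, then it realizes the seed obtained by flipping any arc $k$.*

*Proof.* Keep the monomials of all surviving chords. In each lift of the quadrilateral or bigon of the flip, we define monomials on the new chords so that (R1) and (R2) hold. We also check:

> $(*)$ The two ratios at a lift of $k'$ have product $Y_k^{-1}$. At an outer side of the region, the ratio in the adjacent face inside the region is multiplied by $h^\delta$ for a successor and by $(Y_k/h)^\delta$ for a predecessor.

Ratios in faces outside these regions do not change. So $(*)$ and (2) give (R3) for the new seed.

*Standard flip.* Write $m_a,m_b,m_c,m_d,m_k$ for the monomials of the five chords of one lifted quadrilateral. By (R3), $Y_k=m_am_c/(m_bm_d)$. Let $e'$ be the new diagonal. By (3) and (1),

$$
m_kX_k\,\Lambda(e')=m_bm_d\,(Y_kX_aX_c+X_bX_d)=m_bm_d\,h\,X_kX_{k'}.
$$

So (R1) holds if we define $m_{k'}=m(e')$ by

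$$
m_km_{k'}=h\,m_bm_d=(h/Y_k)\,m_am_c.
$$

The ratio at $a$ changes from $m_b/m_k$ to $m_{k'}/m_d$, a factor of $h$. The ratio at $b$ changes from $m_k/m_a$ to $m_c/m_{k'}$, a factor of $Y_k/h$. The sides $c,d$ are symmetric to $a,b$. The product at $e'$ is $(m_b/m_c)(m_d/m_a)=Y_k^{-1}$.

*Pending flip.* A lifted bigon is an $\infty$-gon with a triangle on each side. Its vertices in counterclockwise order are

$$
\dots,\ p_0,\ u_0,\ p_1,\ u_1,\ \dots,
$$

where $p_iu_i$ lifts $a$ and $u_ip_{i+1}$ lifts $b$. The flip replaces the $\infty$-gon on the $p_i$ by the $\infty$-gon on the $u_i$.

Write $m(p_ip_j)=\mu_i\mu_j$, and define $\nu_i$ by $m(u_ip_{i+1})=\nu_i\mu_{i+1}$. Then (R3) at $p_ip_{i+1}$ says that $m(p_iu_i)=Y_k\mu_i\nu_i$.

Attach $\mu_i$ to $p_i$ and $\nu_i$ to $u_i$. On these vertices, let $L$ be $\Lambda$ divided by the monomials attached to its two arguments. Then $L$ still satisfies (3). With $A=Y_kX_a$ and $B=X_b$, we have

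$$
L(p_ip_j)=[j-i]X_k\quad(i\le j),\qquad L(p_iu_i)=A,\qquad L(u_ip_{i+1})=B.
$$

For any of these vertices $w\ne u_i$, relation (3) for $p_i,u_i,p_{i+1},w$ reads

$$
X_k\,L(u_iw)=B\,L(p_iw)+A\,L(p_{i+1}w).
$$

Apply this first at $u_i$ and then at $u_j$, where $n=j-i\ge1$:

$$
\begin{aligned}
X_k\,L(u_iu_j)&=(A^2+B^2)[n]+AB\bigl([n+1]+[n-1]\bigr)\\
&=[n]\,(A^2+z_qAB+B^2)\\
&=[n]\,h^2X_kX_{k'}.
\end{aligned}
$$

So (R1) and (R2) hold in the new $\infty$-gon with $m(u_iu_j)=(h\nu_i)(h\nu_j)$.

The ratios at the outer sides are read off from (4):

| side | before | after | factor |
|---|---|---|---|
| $p_iu_i$ | $\nu_i/\mu_i$ | $h^2\nu_i/\mu_i$ | $h^2$ |
| $u_ip_{i+1}$ | $\mu_{i+1}/(Y_k\nu_i)$ | $Y_k\mu_{i+1}/(h^2\nu_i)$ | $(Y_k/h)^2$ |

At $u_iu_{i+1}$, the ratio is $\nu_{i+1}/\nu_i$ in the new $\infty$-gon and $\nu_i/(Y_k\nu_{i+1})$ in the new triangle. Their product is $Y_k^{-1}$. This proves $(*)$. ∎

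## 4. Two facts about matchings

We use the notation of §2.4. A function $f$ on chords is also a function on the edges of $G$, and we write $f(P)=\prod_{e\in P}f(e)$.

**Lemma 3.** *Every Ptolemy function satisfies*

$$
\sum_P\Lambda(P)=\Lambda(st_N)\prod_{j=1}^N\Lambda(\sigma_j).
$$

*Proof.* For a subgraph $H$ of $G$, let $Z(H)$ be the sum of $\Lambda(P)$ over the perfect matchings of $H$. Put $H_j=G_1\cup\dots\cup G_j$ and $D_j=\Lambda(\sigma_1)\cdots\Lambda(\sigma_j)$, with $D_0=1$. We prove by induction that, for either ordering $u,w$ of the endpoints of $\sigma_j$,

$$
\text{(i)}\quad Z(H_j-\{t_j,u\})=D_{j-1}\Lambda(sw),\qquad\quad
\text{(ii)}\quad Z(H_j)=D_j\Lambda(st_j).
$$

The deleted vertices are the copies in $G_j$. The lemma is (ii) for $j=N$.

For $j=1$, the graph in (i) is the single edge $sw$, so (i) holds.

For each $j$, (i) implies (ii). The only neighbours of $t_j$ in $H_j$ are $u$ and $w$, so by (i) and (3),

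$$
Z(H_j)=D_{j-1}\bigl(\Lambda(t_ju)\Lambda(sw)+\Lambda(t_jw)\Lambda(su)\bigr)=D_j\Lambda(st_j).
$$

To prove (i) for $j+1$, name the endpoints of $\sigma_j$ so that $\sigma_{j+1}=t_jw$. The tile $G_{j+1}$ is glued along $ut_j$. It adds the path $u,w',t_{j+1},t_j$, where $w'$ is a new copy of $w$.

Deleting $t_{j+1}$ and $w'$ leaves $H_j$, which gives $D_j\Lambda(st_j)$ by (ii). Deleting $t_{j+1}$ and $t_j$ forces the edge $uw'$, of weight $\Lambda(\sigma_j)$, and leaves $H_j-\{t_j,u\}$ to be matched. This gives $D_j\Lambda(sw)$ by (i). These are the two cases of (i) for $j+1$. ∎

**Lemma 4.** *The monomials $m$ of a realization of the initial seed satisfy $m(P)=m(P_-)\,y(P)$ for every perfect matching $P$ of $G$.*

*Proof.* By (4) and (R3), the product of $m$ over the positive sides of $G_j$, divided by the product over its negative sides, is $y_{\tau_j}$.

Signs alternate around each tile. The edge shared by $G_j$ and $G_{j+1}$ has opposite signs in these tiles, because in $\Delta_j$ it follows one of $\sigma_j,\sigma_{j+1}$ and precedes the other. Hence signs alternate around the boundary of any run of consecutive tiles. Applied to all of $G$, this shows that every edge of $P_-$ is negative.

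The cycles of $P\ominus P_-$ bound disjoint runs of consecutive tiles. Along each cycle, edges of $P_-$ and $P$ alternate, so the edges of $P$ are the positive ones. Multiply the expressions for $y_{\tau_j}$ over all $j\in J(P)$. The edges interior to the runs cancel, leaving $y(P)=m(P)/m(P_-)$. ∎

## 5. Proof of the theorem

Let $W_\gamma$ be the right side of the formula, and let $(U,X,Y)$ be any seed with $\gamma\in U$. Write $f\sim g$ if $f$ is an element of $\mathbb P$ times $g$.

Take $\Lambda$ from Lemma 1, and let $e$ be the pair of endpoints of a lift of $\gamma$. By Lemma 2, $\Lambda$ realizes $(U,X,Y)$, so $X_\gamma\sim\Lambda(e)$.

If $\gamma\in T$, then $\Lambda(e)\sim W_\gamma$ by (R1). Otherwise Lemma 3, condition (R1) for the initial seed, and Lemma 4 give

$$
\Lambda(e)=\frac{\sum_P m(P)\,x(P)}{\prod_j m(\sigma_j)\,x_{\tau_j}}
=\frac{m(P_-)}{\prod_j m(\sigma_j)}\;W_\gamma .
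$$

In both cases $X_\gamma=\kappa W_\gamma$ for some $\kappa\in\mathbb P$. It remains to show that $\kappa=1$.

For nonzero $f\in K$, define $\operatorname{trop}(f)\in\mathbb P$ as follows: its $y_\tau$-exponent is the lowest exponent of $y_\tau$ in the numerator of $f$, minus the lowest in the denominator. This map is multiplicative and fixes $\mathbb P$. On ratios of polynomials with nonnegative coefficients it sends $+$ to $\oplus$, since no terms cancel.

Every cluster variable is such a ratio, and we claim that its image is $1$. This holds for the initial variables and the boundary weights. If it holds before a flip, then $\operatorname{trop}$ of the right side of (1) is $h^\delta$. In the pending case this uses

$$
1\oplus Y_k\oplus Y_k^2=1\oplus Y_k^2=h^2,
$$

which covers $z_q=0$ as well. Hence $\operatorname{trop}(X_{k'})=1$, proving the claim.

Finally, $W_\gamma$ is a subtraction-free polynomial in the $y_\tau$. Its constant term is nonzero, because $y(P_-)=1$ and $x(P_-)\neq0$: the factors $z_q$ occur only on interior edges of $G$. So $\operatorname{trop}(W_\gamma)=1$. Applying $\operatorname{trop}$ to $X_\gamma=\kappa W_\gamma$ gives $\kappa=1$. ∎

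**Corollary.** *Every cluster variable is a Laurent polynomial in the $x_\tau$ and a polynomial in the $y_\tau$ and the boundary weights, with coefficients in $\mathbb Z_{\ge0}[z_q:q\in Q]$.*

**Remark.** Banaian and Kelley note that their construction also works for the sphere with one marked point and three orbifold points, although that marked point is a puncture. So does this proof. Every triangle there has three distinct sides. In §2.3 one uses the universal cover of $S\setminus(M\cup Q)$ and takes $V$ to be its set of ideal vertices. Nothing else changes.
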